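\documentclass[12pt]{iopart}
\usepackage{iopams}
\eqnobysec
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Integrals of motion of every order for Hamiltonians with reflection in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum Hamiltonians that separate in polar coordinates and whose angular part may contain reflections. We prove that such a system is superintegrable exactly when its radial potential is of oscillator or Coulomb type and its angular part has suitable ladder operators. No bound is placed on the order of the integrals. The family $H_k$ of Post, Vinet and Zhedanov is then shown to be superintegrable if and only if $k$ is rational or both couplings are even integers. Outside the latter case, the least order of an additional integral is found. For $k=p/q$ and generic couplings it is $2(p+q)$ when $p$ is odd and $p+q-1$ when $p$ is even, and the algebra of all integrals is given by generators and relations.
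\end{abstract}

\section{Introduction}

A quantum Hamiltonian in the plane that separates in polar coordinates commutes with its angular part. It is superintegrable when there is a third integral of motion, algebraically independent of these two. The best known examples with integrals of high order are the systems of Tremblay, Turbiner and Winternitz \cite{TTW}.

Post, Vinet and Zhedanov \cite{PVZ} introduced a family $H_k$ of this kind whose angular part contains a reflection. For $k=p/q$ they constructed two integrals of order $2(p+q)$ by the recurrence method of \cite{KKM2}. They also asked for all separable superintegrable Hamiltonians with reflections. Marquette and Parr \cite{MP1} returned to $H_k$ with an expansion method and gave formulas for integrals, their algebra and its oscillator realizations. In \cite{MP2} they built systems involving the sixth Painlev\'e transcendent from angular ladder operators, and found a criterion for lowering the order of such operators.

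These works construct integrals. Less is known in the converse direction. For scalar potentials, Escobar-Ruiz, Winternitz and Yurdu\c{s}en \cite{EWY} checked that an additional integral of order two to five forces the radial potential to be zero, Coulomb or harmonic. They assert this for every order but defer the general argument, and we know of no proof. The classical theorem of Onofri and Pauri \cite{OP} concerns closed orbits and does not apply to differential operators.

We prove this quantum Bertrand theorem for every order, with reflections allowed, and show that every additional integral comes from an angular ladder operator. This reduces the polar case of the question in \cite{PVZ} to a condition in one variable. We then solve that condition for $H_k$. The outcome is a necessary and sufficient condition for superintegrability, the least possible order of an additional integral and, for generic couplings, the entire symmetry algebra.

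Several tools are borrowed. The division of an integral by the Hamiltonian comes from \cite{KKM1}, and is also used in \cite{MP1}. Lowering the order by removing a factor in the separation constant goes back to \cite{KKM2}, and our formula \eref{pair} is a version with reflections of the reduction in \cite{MP2}. Lemma \ref{wall} follows the principle that a non-integer coupling forces reflection symmetry \cite{Tan}. Lemma \ref{div} is modelled on the residue description of Hecke algebras \cite{GKV}.

The paper is organized as follows. Section 2 defines the Hamiltonians and states the two main theorems. Section 3 solves the radial part of the determining equations. Section 4 treats $H_k$ and its symmetry algebra, and section 5 its Coulomb counterpart. The Bertrand theorem is proved in the appendix.

\section{The Hamiltonians}

We consider
\be\label{H}
H=-\partial_r^2-\frac1r\partial_r+V(r)+\frac{L}{r^2},\qquad L=-\partial_\theta^2+U(\theta).
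\ee
Here $V$ is a smooth function on an interval of $r>0$, and $U$ is a smooth $\nu\times\nu$ matrix function on an interval of $\theta$. The reflection $Rf(\theta)=f(-\theta)$ is covered by $\nu=2$. Indeed, replacing $f$ by the pair $(f(\theta),f(-\theta))$ identifies differential operators with reflection on $0<|\theta|<\theta_0$ with $2\times2$ matrix differential operators on $0<\theta<\theta_0$.

An \emph{integral} is a matrix differential operator with smooth coefficients that commutes with $H$. No boundary conditions are imposed. An integral is \emph{additional} if it does not commute with $L$. We call $H$ \emph{superintegrable} if, for some integral $X$, the monomials $H^iL^jX^l$ are linearly independent.

Let $\cD$ be the algebra of matrix differential operators in $\theta$. Define commuting linear maps of $\cD$ by
\be\fl
\delta M=LM-ML,\qquad \sigma M=\frac12(LM+ML),\qquad \pi_m=\delta^2-4m^2\sigma+m^4 .
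\ee
A \emph{ladder operator of step} $m>0$ is a nonzero $M\in\cD$ with $\pi_mM=0$. Formally, such an operator shifts $\sqrt L$ by $\pm m$.

\begin{theorem}\label{T1}
(i) $H$ has an additional integral if and only if, after dropping a constant from $V$ and moving a term $c/r^2$ from $V$ into $L/r^2$, one of the following holds:
\begin{itemize}
\item $V=\gamma/r$, possibly with $\gamma=0$, and $L$ has a ladder operator of integer step;
\item $V=\omega^2r^2$ with $\omega\neq0$, and $L$ has a ladder operator of even integer step.
\end{itemize}
(ii) Let $V$ be real and $U$ Hermitian. Then $H$ is superintegrable if and only if one of these alternatives holds with infinitely many different steps. It suffices to have $\nu^2+1$ different steps, or one step if $\nu=1$.
\end{theorem}

The Hamiltonian $H_k$ of \cite{PVZ} is \eref{H} with $V=\omega^2r^2$, $\omega\ne0$, and
\be\fl\label{Qdef}
L=k^2Q^2,\qquad Q=Q_{\alpha,\beta}=\left(\partial_\phi-\frac{\beta}{2\cos\phi}\right)R-\frac{\alpha}{2\sin\phi},\qquad \phi=k\theta,
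\ee
on $0<|\phi|<\pi/2$. We take $k>0$ and allow all real $\alpha,\beta$. Put $\xi_\pm=(\alpha\pm\beta)/2$. Let $g$ be the least integer among $|\xi_+|$ and $|\xi_-|$, with $g=\infty$ if neither is an integer. Below, ``even'' always means ``an even integer''.

\begin{theorem}\label{T2}
(i) $H_k$ is superintegrable if and only if $k$ is rational or $\alpha$ and $\beta$ are both even. In all other cases it has no additional integral.

(ii) Let $k=p/q$ in lowest terms, and let $\alpha,\beta$ not both be even. The least order of an additional integral of $H_k$ is
\be\label{N}\fl
N=\left\{\begin{array}{ll}
2p+q+\min(q,g), & p\mbox{ odd},\\[1mm]
p+q-1-2\max\left(0,\left\lfloor (q+1-2g)/4\right\rfloor\right), & p\mbox{ even}.
\end{array}\right.
\ee
\end{theorem}

For $g=\infty$ this gives $2(p+q)$ and $p+q-1$ respectively. The integrals of \cite{PVZ} thus have the least order exactly when $p$ is odd and $g\geq q$.

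\section{Separation of the determining equations}

Three facts about orders will be used. The map $\delta$ raises the order by at most one. The map $\sigma$ raises it by exactly two, so a nonzero polynomial in $\sigma$ is injective. Finally, the leading coefficient $f(\theta)$ of an element of $\ker\delta$ satisfies $f'=0$, and that of an element of $\ker\pi_m$ satisfies $f''+m^2f=0$. These kernels therefore have finite rank over $\CC[L]$.

\subsection{Reduction to ordinary differential equations}

After conjugation by $r^{1/2}$ we have $H=-\partial_r^2+V+(L-\frac14)/r^2$. Dividing by $H$ on the right, we write any operator uniquely as $X=(A+B\partial_r)|_{E=H}$. Here $A$ and $B$ are polynomials in $E$ whose coefficients are $\cD$-valued functions of $r$, and $H$ is placed on the right. With $G=V-E+(L-\frac14)/r^2$, the condition $[H,X]=0$ reads
\[
2A'+B''=\delta B/r^2,\qquad A''+2B'G+BG'=\delta A/r^2 .
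\]
In terms of $C=A+B'/2$ and $u=V-E+(\sigma-\frac14)/r^2$ it becomes
\be\label{sys}
2r^2C'=\delta B,\qquad 2\delta C=r^2(-B'''+4uB'+2u'B).
\ee
If $B=0$, then $X=\sum M_jH^j$ with $M_j\in\ker\delta$, and $X$ is not additional. In general, eliminating $C$ gives
\be\label{four}
\left(r^2(-B'''+4uB'+2u'B)\right)'=\delta^2B/r^2 .
\ee
Theorem \ref{TB} in the appendix shows that \eref{four} has a nonzero solution only for the potentials $V$ of theorem \ref{T1}.

Write $B=\sum_{j=0}^nB_jE^{n-j}$ and $u_0=u+E$. Then \eref{four} is the recursion
\bea
4(r^2B_{j+1}')'=\Lambda B_j,\qquad B_{-1}=B_{n+1}=0,\label{rec}\\
\Lambda f=\left(r^2(-f'''+4u_0f'+2u_0'f)\right)'-\delta^2f/r^2.\nonumber
\eea
Each $B_{j+1}$ is obtained from $B_j$ by two quadratures, up to a term $M_1+M_2/r$ with $M_1,M_2\in\cD$. For a Laurent polynomial $V=\sum V_sr^s$,
\be\label{mono}
\Lambda r^e=-\pi_{e-1}r^{e-2}+\sum_s2(2e+s)(e+s+1)V_s\,r^{e+s}.
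\ee

\subsection{The oscillator and Coulomb potentials}

In both cases $r^2(V-E)=v_1r^\epsilon+v_2r^{2\epsilon}$. We have $(\epsilon,v_1,v_2)=(1,\gamma,-E)$ for the Coulomb potential and $(2,-E,\omega^2)$ for the oscillator.

\begin{lemma}\label{form}
The solutions of \eref{sys} are the finite sums
\[
B=\sum_{j\ge1}b_jr^{1-\epsilon j},\qquad C=b_0-\sum_{j\ge1}\frac{\delta b_j}{2\epsilon j}\,r^{-\epsilon j},\qquad b_j\in\cD[E],
\]
in which
\bea
\delta b_0=-\epsilon(v_1b_1+2v_2b_2),\nonumber\\
\pi_{\epsilon j}b_j=2\epsilon^2j\left[(2j+1)v_1b_{j+1}+2(j+1)v_2b_{j+2}\right],\qquad j\ge1.\label{three}
\eea
\end{lemma}
{\bf Proof.} For $V=\gamma/r$, formula \eref{mono} shows that $\Lambda$ maps $\cD[r^{-1}]$ into $r^{-2}\cD[r^{-1}]$. Hence every $B_j$ lies in $\cD[r^{-1}]$.

For $V=\omega^2r^2$, it maps $r^{-1}\cD[r^{-2}]$ into $r^{-3}\cD[r^{-2}]$. Hence the $B_j$ stay in $r^{-1}\cD[r^{-2}]$ until a constant term is added. If one is first added to $B_j$, then each $B_{j+i}$ has a nonzero leading term of degree $2i$ at infinity. This contradicts $B_{n+1}=0$.

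So $B$ has the stated form. Substitution in \eref{sys} gives the rest. \qed

Put $P_n=\delta\,\pi_\epsilon\pi_{2\epsilon}\cdots\pi_{n\epsilon}$, with $P_0=\delta$. For $n\ge1$ define polynomials in $E,\sigma,\delta$ by $\chi_{n+1}=0$, $\chi_n=1$ and
\[
\chi_j=2\epsilon^2j\left[(2j+1)v_1\chi_{j+1}+2(j+1)v_2\,\pi_{\epsilon(j+1)}\chi_{j+2}\right],\qquad 1\le j<n.
\]
For every $M\in\ker P_n$, equations \eref{three} are solved by
\be\label{sol}\fl
b_0=-\epsilon(v_1\chi_1+2v_2\pi_\epsilon\chi_2)M,\qquad b_j=P_{j-1}\chi_jM\quad(1\le j\le n),\qquad b_j=0\quad(j>n).
\ee
Call the resulting integral $X_n(M)$, and put $X_0(M)=M$. For the oscillator we rescale it by a number so that $b_0=ME^n+$ lower powers of $E$.

\begin{lemma}\label{osc}
Let $V=\omega^2r^2$. A nonzero integral has even order $2n$ in $\partial_r$, and its coefficient of $(-\partial_r^2)^n$ lies in $\ker P_n$. Every integral is uniquely a finite sum $X=\sum X_n(M_n)$ with $M_n\in\ker P_n$, and
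\[
\ord X=\max_n\,(2n+\ord M_n).
\]
\end{lemma}
{\bf Proof.} Let $n=\max_j(j+\deg_Eb_j)$, and let $t_j$ be the coefficient of $E^{n-j}$ in $b_j$. By \eref{three},
\[
\delta t_0=2t_1,\qquad \pi_{2j}t_j=-8j(2j+1)t_{j+1},\qquad t_{n+1}=0 .
\]
Hence $t_0\ne0$ and $P_nt_0=0$. Moreover $X=t_0(-\partial_r^2)^n+$ terms of lower order in $\partial_r$, so $\ord X\geq2n+\ord t_0$.

On the other hand, counting $E$ and $\pi_m$ as order two and $\delta$ as order one in \eref{sol} gives $\ord X_n(t_0)\le2n+\ord t_0$. Subtract $X_n(t_0)$ from $X$ and use induction on $n$. \qed

\subsection{Proof of theorem \ref{T1}}

(i) An additional integral has $B\neq0$, so $V$ is as stated by theorem \ref{TB}. The last nonzero $b_n$ in lemma \ref{form} satisfies $\pi_{\epsilon n}b_n=0$. Its nonzero coefficients are ladder operators of step $\epsilon n$.

Conversely, let $M$ be a ladder operator of step $m=\epsilon n$. For $0\le j<m$, the map $\pi_j$ acts on $\ker\pi_m$ as $(j^2-m^2)(j^2+m^2-4\sigma)$, which is injective. This includes $\pi_0=\delta^2$. So in \eref{sol} we have $\delta b_n\ne0$, and $X_n(M)$ is additional.

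(ii) The integrals with $B=0$ form the module $(\ker\delta)[H]$, which has finite rank over $\CC[H,L]$. If there are others, filter all integrals by the index of the last nonzero $b_n$. The $n$th quotient embeds in $(\ker\pi_{\epsilon n})[E]$. So if only finitely many steps occur, the integrals have finite rank over $\CC[H,L]$, and $H$ is not superintegrable.

Now suppose that $\nu^2+1$ steps $m$ occur. By (i) there are nonzero integrals $X^{(m)}$ with $\pi_mX^{(m)}=0$. Their principal symbols $\Sigma_m(r,\theta,p_r,p_\theta)$ satisfy $\partial_\theta^2\Sigma_m=-m^2\Sigma_m$. At generic real $(r,p_r,p_\theta)$ they are therefore linearly independent matrix functions of $\theta$. Some combination $\Sigma$ of them vanishes at a chosen $\theta$ but not identically, so $\mathrm{tr}\,\Sigma^*\Sigma$ depends on $\theta$. Hence, for some $m,m'$, the integral $X=X^{(m)\dagger}X^{(m')}$ has a principal symbol whose trace depends on $\theta$. If $\nu=1$, any $X=X^{(m)}$ already has this property.

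A linear relation among the $H^iL^jX^l$ would give, at highest order, a polynomial equation for the symbol of $X$. Its coefficients are polynomials in $p_r^2+p_\theta^2/r^2$ and $p_\theta^2$, not all zero, and do not depend on $\theta$. The eigenvalues of the symbol, and so its trace, would then be independent of $\theta$. Thus $H$ is superintegrable. \qed

\section{Superintegrability of $H_k$}

We use the matrix form on $0<\phi<\pi/2$. Let $Z=\mathrm{diag}(1,-1)$, let $R$ exchange the two components, and put $\Gamma=ZR$. These three matrices anticommute, $Z^2=R^2=-\Gamma^2=1$, and
\be
Q=\Gamma\partial_\phi-\mathcal V,\qquad \mathcal V=\frac{\alpha Z}{2\sin\phi}+\frac{\beta R}{2\cos\phi}.
\ee

\subsection{Ladder operators for the angular part}

Every $M\in\cD$ is uniquely a sum $\sum M_j(\phi)Q^j$. We identify it with the polynomial $M(a)=\sum M_ja^j$, whose degree is $\ord M$. In this section, ``leading coefficient'' refers to this polynomial. Right multiplication by $Q$ is multiplication by $a$. Left multiplication by $Q$ is a $\CC[a]$-linear map $\hat Q$.

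For an affine map $w(a)=\eta a+c$ with $\eta=\pm1$, put $|w|=|c|$. Call $M$ a \emph{$w$-operator} if $QM=Mw(Q)$, that is, $\hat QM=w(a)M$. We have
\be
\delta=k^2(\hat Q-a)(\hat Q+a),\qquad \pi_m=\prod_{\pm,\pm}(k\hat Q\pm ka\pm m).
\ee
So $\pi_m$ and $P_n$ are, up to constants, products of distinct factors $\hat Q-w(a)$. By Lagrange interpolation over $\CC(a)$, an element of their kernels decomposes uniquely as $M=\sum_wM_w$ with $\hat QM_w=w(a)M_w$. The $M_w$ are rational in $a$, and the $w$ with $M_w\ne0$ form the \emph{support} of $M$. With $u$ running over the support,
\be\label{interp}
M_w\prod_{u\neq w}(w(a)-u(a))=\prod_{u\ne w}(\hat Q-u(a))\,M\ \in\ \cD .
\ee
Such an $M$ lies in $\ker P_n$ exactly when $k|w|\in\{0,2,\ldots,2n\}$ on its support. It commutes with $L$ exactly when $|w|=0$ there.

\begin{lemma}\label{wall}
Let $M\neq0$ be a $w$-operator, with $w(a)=\eta a+c$.

(a) Its leading coefficient is $e^{-c\Gamma\phi}K$, where $K$ is constant and $\Gamma K=\eta K\Gamma$.

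(b) If $\alpha$ is not even, the values of this function at $\phi\in\pi\ZZ$ commute with $R$. If $\beta$ is not even, its values at $\phi\in\pi/2+\pi\ZZ$ commute with $Z$.
\end{lemma}
{\bf Proof.} Comparing coefficients of $Q^j$ gives
\[
\eta M_{j-1}-\Gamma M_{j-1}\Gamma^{-1}=\Gamma M_j'-cM_j+\Gamma M_j\Gamma^{-1}\mathcal V-\mathcal VM_j .
\]
Split each matrix into a first part, on which conjugation by $\Gamma$ acts as $\eta$, and a second part, on which it acts as $-\eta$. Multiplication by $\mathcal V$ exchanges the two. The equation determines the second part of $M_{j-1}$ from $M_j$. It determines the first part of $M_j$ from the second by a quadrature. For the leading coefficient the second part vanishes and $\Gamma M_j'=cM_j$, which is (a). It also follows that the $w$-operators of bounded order form a finite-dimensional space. Their coefficients continue analytically to complex $\phi\notin\frac\pi2\ZZ$, with at most power growth near the omitted points.

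We prove (b) at $\phi=0$. After continuation to any of the other points the argument is the same, up to signs and the exchange of $(\alpha,Z)$ with $(\beta,R)$. Let $\iota$ be the continuation $\phi\to e^{i\pi}\phi$ followed by conjugation by $R$. Since $\iota Q=Q$, it acts on the $w$-operators of order at most $\ord M$. On leading coefficients it acts by $K\mapsto RKR$.

Suppose $RKR\ne K$. Then $\iota$ has the eigenvalue $-1$ on this space. An eigenvector is fixed by the monodromy $\iota^2$, so it is meromorphic at $0$. Give $\phi$ and $\partial_\phi$ the weights $1$ and $-1$, and let $M_*$ be the part of the eigenvector of lowest weight, say $-m$. Then $\iota M_*=-M_*$, and $M_*$ commutes with the lowest part of $Q^2$, which is
\[
-\partial_\phi^2+\frac{(\alpha-R)^2-1}{4\phi^2}.
\]
Diagonalize $R$. A nonzero entry of $M_*$ sends $\phi^{s+1/2}$ to $f(s)\phi^{s+1/2-m}$, where $f$ is a polynomial and
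\[
\left((s-m)^2-\lambda^2\right)f(s)=(s^2-\mu^2)f(s-2).
\]
Here $\lambda,\mu\in\{(\alpha\pm1)/2\}$ correspond to the row and column of the entry. Counting the zeros of both sides modulo $2$ shows that $\lambda+\mu$ or $\lambda-\mu$ lies in $m+2\ZZ$. Since $\iota M_*=-M_*$, the integer $m$ is odd for a diagonal entry and even for an off-diagonal one. In either case $\alpha$ is even. \qed

Let $W$ be the group of maps $a+c$ with $c$ even and $-a+c$ with $c$ odd. Suppose that $\alpha,\beta$ are not both even. Then lemma \ref{wall} has the following consequences.
\begin{itemize}
\item At a point covered by (b), the leading coefficient is a multiple of one of $1,R,Z$, determined by $\eta$ and the point. So it is invertible and is fixed by $w$ up to a factor. The $w$-operators are therefore the $\CC[a]$-multiples of a single generator.
\item Comparing two such points at distance $\pi$ gives $\sin\pi c=0$, so $c\in\ZZ$.
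\item Both conclusions of (b) hold together exactly when $w\in W$. If neither $\alpha$ nor $\beta$ is even, only $w\in W$ can occur.
\item Leading coefficients for different $w$ are linearly independent, so $\ord M=\max_w\deg M_w$.
\end{itemize}

Every $w\in W$ does occur, for all $\alpha,\beta$. Put
\be
s_\pm=Z\sin\phi\pm R\cos\phi,\qquad J_\pm=s_\pm\left(Q\pm\frac12\right)+\xi_\pm .
\ee
Up to a gauge transformation and a factor $2$, the $J_\pm$ are those of \cite{PVZ}. One checks that $s_\pm^2=1$ and $\{Q\pm\frac12,s_\pm\}=-2\xi_\pm$. Hence $J_\pm$ is a $\rho_\pm$-operator for the reflection $\rho_\pm(a)=-a\mp1$.

Each $w\in W$ is uniquely an alternating word $\rho_{\tau_\ell}\cdots\rho_{\tau_1}$ with signs $\tau_j=(-1)^{j-1}\tau_1$. Then $w(a)=(-1)^\ell(a+\tau_1\ell)$ and $\ell=|w|$. The product $J_w=J_{\tau_\ell}\cdots J_{\tau_1}$ is a $w$-operator, and
\bea
J_w(a)=(s_{\tau_\ell}y_\ell+\xi_{\tau_\ell})\cdots(s_{\tau_1}y_1+\xi_{\tau_1}),\label{Jw}\\
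y_j=(-1)^{j-1}(a-a_j),\qquad a_j=-\tau_1\left(j-\frac12\right).\nonumber
\eea
The matrices $T_w=s_{\tau_\ell}\cdots s_{\tau_1}$ are linearly independent functions of $\phi$. Expanding \eref{Jw} gives $\pm T_w\prod_j(a-a_j)$ plus terms in the $T_u$ with $|u|<\ell$. In particular $J_w(a)$ can vanish only at the points $a_j$.

\subsection{Proof of theorem \ref{T2}(i)}

The operator $J_w$, for $|w|>0$, is a ladder operator of step $k|w|$. If $k$ is rational, infinitely many of these steps are even, and theorem \ref{T1} applies.

Let $k$ be irrational, with $\alpha,\beta$ not both even. A ladder operator of step $m$ has $m=k|w|$ for some $w$ in its support, and $|w|$ is an integer. So $m$ is not an integer, and there is no additional integral.

Finally let $\alpha,\beta$ both be even. Direct multiplication gives
\bea
ZQ_{\alpha,\beta}Z=-Q_{-\alpha,\beta},\qquad Q_{2-\alpha,\beta}\,\Omega_1=\Omega_1\,Q_{\alpha,\beta},\nonumber\\
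\Omega_1=Q_{1,\beta}+\frac{\alpha-1}{2}\,\Gamma\cot\phi-\frac\beta2 .
\eea
The change $\phi\to\pi/2-\phi$, with conjugation by $(Z+R)/\sqrt2$, exchanges $\alpha$ and $\beta$. Composing these transformations, we obtain $\Omega\in\cD$ with invertible leading coefficient such that $L\Omega=\Omega(-\partial_\theta^2)$. Then $\Omega e^{im\theta}\Omega^\dagger$ is a ladder operator of step $m$ for every $m>0$. So $H_k$ is superintegrable for every $k$. \qed

\subsection{Integrals of least order}

Let $k=p/q$, with $\alpha,\beta$ not both even. Put $\ell_0=q$ for even $p$ and $\ell_0=2q$ for odd $p$. For an integer $c$, the number $kc$ is even exactly when $\ell_0\mid c$. Let $W'$ be the subgroup of those $w\in W$ with $\ell_0\mid|w|$. Let $w_\pm$ be its two words of length $\ell_0$, with $\tau_1=\pm$.

For $w\in W'$, call an index $1\le j\le|w|$ \emph{active} if $J_w(a_j)\neq0$ and $\ell_0\nmid2j-1$. Let $d(w)$ be the number of active indices.

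\begin{lemma}\label{div}
Let $M\in\cD$ have support in $W'$, and let $w$ be a longest element of the support. Then $M=\sum_{|u|\le|w|}T_uf_u(a)$ with polynomials $f_u$. The polynomial $f_w$ is nonzero and vanishes at $a_j$ for every active $j$. In particular $\ord M\ge d(w)$.
\end{lemma}
{\bf Proof.} We have $M_u=J_uh_u(a)$ with rational functions $h_u$. Expansion gives the stated form, with $f_w=\pm h_w\prod_j(a-a_j)$. The $f_u$ are polynomials because the $T_u$ are independent.

Suppose $f_w(a_j)\neq0$ and $J_w(a_j)\ne0$. Then $M_w$ has a pole at $a_j$. By \eref{interp}, $u(a_j)=w(a_j)$ for some other $u$ in the support. So $u^{-1}w\in W'$ is the reflection $a\mapsto2a_j-a$, which has length $2j-1$. Hence $j$ is not active. \qed

We now count the active indices. At $a=a_j$ we have $y_j=0$ and $y_{j+e}=-y_{j-e}=\pm e$. The factors of \eref{Jw} on the two sides of the $j$th therefore combine in pairs:
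\be\label{pair}\fl
J_w(a_j)=\xi_{\tau_j}\prod_{e=1}^{h}\left(\xi_{\tau_{j+e}}^2-e^2\right)J',\qquad h=\min(j-1,\ell-j).
\ee
Here $J'$ is the product of the unpaired factors. It is nonzero because their $y_i$ are nonzero, and it equals $1$ if $2j-1=\ell$.

If $\xi_+$ and $\xi_-$ are both integers, then $\alpha$ and $\beta$ are odd, so $\xi_+$ and $\xi_-$ have opposite parity. In every case, then, \eref{pair} gives a sign $\tau^*$, independent of $w$, such that
\be\label{zero}
J_w(a_j)=0\quad\Longleftrightarrow\quad \tau_j=\tau^*\ \mbox{ and }\ g<j\le\ell-g .
\ee

For odd $p$ it follows that $d(w_\pm)=2q-\max(0,q-g)$. For even $p$ the middle index $(q+1)/2$ of $w_\pm$ is not active. The other inactive indices lie at distances $e\le(q-1)/2-g$ on both sides of it, with $e$ even for one of $w_\pm$ and odd for the other. In both cases
\be\label{dN}
k\ell_0+\min\{d(w_+),d(w_-)\}=N .
\ee
If $|w|\ge2\ell_0$, then $\ell_0$ of the first $2\ell_0$ indices have $\tau_j\ne\tau^*$, and at most one of these is inactive. Since $k\ell_0\geq2$,
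\be\label{long}
k|w|+d(w)\ge2k\ell_0+\ell_0-1>k\ell_0+\ell_0\geq N .
\ee

{\bf Proof of theorem \ref{T2}(ii).} We first construct an additional integral of order $N$. Divide $J_{w_\pm}$ by $a-a_j$ for each $j$ at which it vanishes, leaving out the middle index if $p$ is even. For even $p$, the result takes a scalar value at the middle point $a=\mp q/2$, by \eref{pair}. Subtract this value and divide by $a\pm q/2$. We obtain $M_\pm\in\cD$ of order $d(w_\pm)$, whose support consists of $w_\pm$ and possibly the identity. Put $n_0=k\ell_0/2$. By lemma \ref{osc} and \eref{dN}, one of the additional integrals $X_{n_0}(M_\pm)$ has order $N$.

For the lower bound, lemma \ref{osc} reduces us to the following claim. If $M\in\ker P_n$, and a longest element $w$ of its support has $|w|>0$, then
\be\label{claim}
k|w|+\ord M\ge N .
\ee
When the support lies in $W$, this follows from lemma \ref{div}, \eref{dN} and \eref{long}.

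There remains the case in which exactly one of $\alpha,\beta$ is even. Then $g=\infty$. Take the map $\iota$ of lemma \ref{wall} at $\phi=0$ if $\alpha$ is even, and at $\phi=\pi/2$ if $\beta$ is even. It multiplies the generator of the $u$-operators by a number. The leading coefficient shows that this number is $1$ for $u\in W$ and $-1$ for $u\notin W$. The operators $(M\pm\iota M)/2$ belong to $\ker P_n$ and have order at most $\ord M$. So we may assume that the support of $M$ is disjoint from $W$.

Every nonzero $u$-operator has order at least $|u|$. For $u\in W$ this holds because $J_u$ has no zero and is thus the generator. A translation by an odd integer is reduced to that case by squaring the operator. A reflection $-a+c$ with $c$ even is reduced to an odd translation by multiplying on the left by whichever of $J_\pm$ increases $|c|$.

Write $|w|=l\ell_0$. The product on the left of \eref{interp} has degree equal to the number of $u$ in the support whose slope is opposite to that of $w$. As $u$ and $w$ lie outside $W$, such a $u$ has $|u|$ and $|w|$ of opposite parity. There is no such $u$ for odd $p$, and there are at most $l$ for even $p$. Hence $\ord M\geq2lq$ or $\ord M\ge l(q-1)$ respectively. In both cases $k|w|+\ord M\ge lN$, which proves \eref{claim}. \qed

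\subsection{Algebra relations}

Write $H=H_k$ and $\xi_{\pm,j}=(\alpha\mp(-1)^j\beta)/2$. Define
\be\fl
F_\pm=\prod_{j=1}^{\ell_0}\left[\xi_{\pm,j}^2-\left(Q\pm\frac{2j-1}2\right)^2\right]\prod_{i=1}^{n_0}\left[H^2-4\omega^2\left(kQ\pm(2i-1)\right)^2\right]
\ee
and, for even $p$,
\be\label{G}\fl
G_\pm=\prod_{j=1}^{q}\left(\xi_{\pm,j}+j-\frac{q+1}2\right)\prod_{i=1}^{p/2}\left[H-\omega(4i-2-p)\right].
\ee

\begin{theorem}\label{T3}
Let $k=p/q$, and let none of $\alpha$, $\beta$, $\alpha\pm\beta$ be even. The algebra of all integrals of $H_k$ is generated by the central element $H$, by $Q$, and by two integrals $Y_\pm$ of order $N$. A complete set of relations is
\bea
\fl [Q,Y_\pm]=\pm2qY_\pm,\qquad Y_\mp Y_\pm=F_\pm\qquad(p\mbox{ odd}),\label{relodd}\\
\fl \left\{Q\pm\frac q2,Y_\pm\right\}=-2G_\pm,\qquad Y_\pm^2=\frac{G_\pm^2-F_\pm}{(Q\pm q/2)^2}\qquad(p\mbox{ even}),\label{releven}
\eea
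where the last quotient is a polynomial. A basis consists of the $YQ^jH^i$, where $Y$ is a power of $Y_+$ or of $Y_-$ for odd $p$, and an alternating product of $Y_+$ and $Y_-$ for even $p$. The empty product is included.
\end{theorem}
{\bf Proof.} Put $\Theta_\pm=X_{n_0}(J_{w_\pm})$. Since $X_{n_0}$ commutes with left and right multiplication by $Q$, we have $Q\Theta_\pm=\Theta_\pm w_\pm(Q)$.

On functions with $kQ=\mu$, the Hamiltonian acts as a radial operator $H_{(\mu)}$, and $\Theta_\pm$ acts as $J_{w_\pm}$ times a radial operator. The latter intertwines $H_{(\mu)}$ with $H_{(\mu\pm2n_0)}$ and has leading term $(-\partial_r^2)^{n_0}$. For generic $\mu$ it is unique, by the proof of lemma \ref{osc} with numerical $\sigma$ and $\delta$. So it is the product of $n_0$ second-order intertwiners, which are $-4\omega$ times the Laguerre ladder operators of \cite[section 4.1]{PVZ}. For these, the step from $\mu$ to $\mu\pm2$ followed by the step back is $H_{(\mu)}^2-4\omega^2(\mu\pm1)^2$. Combined with $J_\pm^2=\xi_\pm^2-(Q\pm\frac12)^2$, this gives $\Theta_\mp\Theta_\pm=F_\pm$ for odd $p$ and $\Theta_\pm^2=F_\pm$ for even $p$. For odd $p$ we take $Y_\pm=\Theta_\pm$, and \eref{relodd} follows.

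For even $p$ we have $J_{w_\pm}=M_\pm(Q\pm q/2)+c_\pm$, where $c_\pm\ne0$ is the first product in \eref{G}. Also $X_{n_0}(1)$ is a polynomial in $H$ and $Q$, monic of degree $n_0$ in $H$. Let $G_\pm$ be the value of $c_\pm X_{n_0}(1)$ at $Q=\mp q/2$. Then
\[
\Theta_\pm=Y_\pm(Q\pm q/2)+G_\pm ,
\]
where $Y_\pm-X_{n_0}(M_\pm)$ is a polynomial in $H$ and $Q$ of order less than $2n_0$. As $\Theta_\pm$ anticommutes with $Q\pm q/2$, we obtain the first relation in \eref{releven} and $Y_\pm^2(Q\pm q/2)^2=G_\pm^2-F_\pm$. Applying the latter to functions killed by $(Q\pm q/2)^2$ shows that the right side is divisible by this square. In particular $G_\pm^2=F_\pm$ at $Q=\mp q/2$, which yields \eref{G}.

Each $w\in W'$ is uniquely a product of $l$ factors $w_\pm$, with $|w|=l\ell_0$. Let $M^{(w)}$ and $Y^{(w)}$ be the corresponding products of the $M_\pm$ and the $Y_\pm$. Since $g=\infty$, we have $\ord M^{(w)}\le l\,d(w_\pm)=d(w)$. Also $w$ is the only longest element of the support of $M^{(w)}$. By lemma \ref{div}, its polynomial $f_w$ is a nonzero constant times the product of $a-a_j$ over the active $j$.

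By the same lemma, a longest $w$ can be removed from the support of any element of $\ker P_n$ by subtracting some $M^{(w)}f(Q)$. So the $M^{(w)}Q^j$ with $k|w|\le2n$ form a basis of $\ker P_n$. They are the coefficients of $(-\partial_r^2)^n$ in the $Y^{(w)}Q^jH^i$ with $k|w|+2i=2n$. By lemma \ref{osc}, the $Y^{(w)}Q^jH^i$ form a basis of the integrals. The relations reduce every word in the generators to this basis, so they are complete. \qed

For odd $p$, relations of the type \eref{relodd} are in \cite{PVZ}; the theorem adds that there are no further integrals.

\subsection{Case $k=2$}

Here the integrals of \cite{PVZ} have order six, while $Y_\pm$ have order two. In the original variables of \eref{H}, with $s_\pm=\sin2\theta\pm\cos2\theta\,R$, formula \eref{sol} gives
\be
Y_\pm=s_\pm H+\frac{[L,s_\pm]}{2r}\,\partial_r+\frac{4[L,s_\pm]-[L,[L,s_\pm]]}{8r^2}.
\ee
The relations are
\be\fl
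\{2Q\pm1,Y_\pm\}=-2(\alpha\pm\beta)H,\qquad Y_\pm^2=H^2+4\omega^2\left[(\alpha\pm\beta)^2-(2Q\pm1)^2\right].
\ee

\section{The family with $1/r$}

The Coulomb counterpart of $H_k$ in \cite{PVZ} is \eref{H} with $V=\gamma/r$ and $L=k^2Q^2/4$, where now $\phi=k\theta/2$. Theorem \ref{T1} asks for ladder operators of integer step. By section 4.1, if $\alpha,\beta$ are not both even, every step is an integer multiple of $k/2$, and the $J_w$ realize all these multiples. If both are even, every step occurs. So this system too is superintegrable if and only if $k$ is rational or $\alpha$ and $\beta$ are both even.

\section{Conclusion}

For Hamiltonians that separate in polar coordinates, with or without reflections, superintegrability of any order requires the oscillator or the Coulomb potential and is then decided by angular ladder operators. For $H_k$ we have decided it for all values of the parameters.

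Some questions remain. We have not found the least order when $\alpha$ and $\beta$ are both even, nor generators and relations for the couplings excluded from theorem \ref{T3}. Theorem \ref{T1} also does not list the angular potentials that have ladder operators. Already without reflections these include Painlev\'e VI potentials \cite{EWY,MP2}.

\appendix
\section{Proof of the Bertrand theorem}
\setcounter{section}{1}

\begin{theorem}\label{TB}
If \eref{four} has a nonzero solution that is polynomial in $E$, then $V=c_0+c_2r^{-2}+\gamma/r$ or $V=c_0+c_2r^{-2}+\omega^2r^2$.
\end{theorem}

We first replace $\sigma$ and $\delta$ by scalars. An expansion for large $\sigma$ then shows that $V$ is algebraic, and a study of its singular points finishes the proof. Let $\KK$ be the algebraically closed field of formal Puiseux series in $1/\sigma$.

\begin{lemma}\label{scal}
For some $\delta\in\KK$, equation \eref{four} has a nonzero solution $B\in C^\infty\otimes\KK[E]$.
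\end{lemma}
{\bf Proof.} By \eref{rec}, the given solution is a finite sum $\sum f_i(r,E)M_i$, with scalar $f_i$ linearly independent over $\CC$ and nonzero $M_i\in\cD$. The $M_i$ generate a $\CC[\sigma,\delta]$-module $\mathcal N$ that has no $\CC[\sigma]$-torsion. So $\mathcal N\otimes_{\CC[\sigma]}\KK$ is a nonzero finitely generated $\KK[\delta]$-module. It has a simple quotient, which is $\KK$ with $\delta$ acting as a scalar. The image of the solution in this quotient is nonzero. \qed

\begin{lemma}\label{alg}
There are finitely many distinct nonzero complex numbers $\cE_i$ such that, on every interval avoiding the points $r^2=1/\cE_i$,
\be\label{Vform}\fl
V=c_2r^{-2}+\Pi_0(r^2)+\Pi_\infty(1/r)+\sum_i\Pi_i\left((1-\cE_ir^2)^{-1/2}\right).
\ee
Here $\Pi_0$ is a polynomial, and $\Pi_\infty$ and the other $\Pi_i$ are odd polynomials.
\end{lemma}
{\bf Proof.} Put $D=r\partial_r$, $b=B/r$, $v=r^2V$ and $\kappa=\delta^2/(4\sigma)$. Put also $E=\sigma\cE$, $x=\cE r^2$ and $S=(1-x)^{1/2}$. Equation \eref{four} becomes
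\bea
(\mathcal L-\kappa)b+\sigma^{-1}\mathcal Mb=0,\label{big}\\
\mathcal L=DSDS=D^2-x(D+1)(D+2),\nonumber\\
\mathcal M=D\left(vD+\frac12(Dv)\right)-\frac14D^4.\nonumber
\eea
Expand $b$ in decreasing powers of $\sigma$, normalized to begin with $b^{(0)}\neq0$ at order $\sigma^0$. All the coefficients are polynomials in $\cE$. By \eref{big}, $\kappa$ contains no positive power of $\sigma$, and its constant term $\kappa_0$ satisfies $\mathcal Lb^{(0)}=\kappa_0b^{(0)}$.

Solving this from the highest power of $\cE$ downwards gives a finite sum $b^{(0)}=\sum_{i\ge1}f_i(\cE)r^{-i}$, in which $(i^2-\kappa_0)f_i=i(i+1)\cE f_{i+2}$. Hence $\kappa_0=m^2$ for an integer $m\ge1$. Moreover $b^{(0)}=f_m(\cE)y$, where $y$ is $r^{-m}$ times a nonzero polynomial in $x$.

If $\kappa-m^2$ has a term of order larger than $\sigma^{-1}$, take \eref{big} at the order of the first such term. Otherwise take it at order $\sigma^{-1}$. We find a polynomial $b^{(1)}$ in $\cE$ and a constant $\kappa_1$ with
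\be\label{next}
(\mathcal L-m^2)b^{(1)}=f_m(\cE)(\kappa_1-\zeta\mathcal M)y,
\ee
where either $\zeta=0$ and $\kappa_1\neq0$, or $\zeta=1$.

Write $\equiv$ for equality modulo expressions $D(SG)$. Here $G$ is a polynomial in $\cE$ with smooth coefficients, divided by a power of $1-x$ and by a polynomial in $\cE$ with constant coefficients. The function $z=Sy$ satisfies $(SD)^2z=m^2z$. So $\Delta=(SDz)^2-m^2z^2$ is independent of $r$, and by homogeneity it is a constant times $\cE^m$. It is nonzero because $SDz$ and $y$ are polynomials in $\cE$ while $1-x$ is not a square. Integration by parts gives
\bea
z(\mathcal L-m^2)b^{(1)}=D\left[zSD(Sb^{(1)})-S^2b^{(1)}Dz\right]\equiv0,\nonumber\\
zD\left(vDy+\frac12(Dv)y\right)\equiv-\frac v2\left(Dz\,Dy-yD^2z\right)=-\frac{v\Delta}{2S^3}.\nonumber
\eea
From $D(zSDz)=\Delta/S+2m^2zy$ and $D(1/S)=S^{-3}-S^{-1}$ we get $zy\equiv-\Delta/(2m^2S^3)$. Finally, $zD^4y/\Delta$ is a Laurent polynomial in $x$ divided by $S$. Since $D(x^jS)=(2jx^j-(2j+1)x^{j+1})/S$, it is equivalent to a constant times $S^{-3}$.

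Multiplying \eref{next} by $z$, we conclude that
\[
r^2\tilde VS^{-3}\equiv0,\qquad \tilde V=\zeta V-c\,r^{-2},
\]
for a constant $c$ which is nonzero if $\zeta=0$. Now $r^2S^{-3}=\cE^{-1}D(1/S)$, so one more integration by parts gives
\be\label{Geq}
D\tilde V=SD(SG)=(1-x)DG-xG
\ee
for some $G$ of the above kind.

Regard $G$ as a rational function of $\cE$. A pole at $x=1$ would survive on the right of \eref{Geq}. So its poles lie at fixed points $\cE_i$, possibly including $0$. We restrict $r$ to an interval on which $\cE_ir^2\ne1$. By \eref{Geq}, the polar part $\gamma_i(\cE)$ of $SG$ at $\cE_i$ is independent of $r$.

Expand $G=\sum_jG_j\cE^j$ at infinity. The positive powers of $\cE$ in \eref{Geq} give $r^2(D+1)G_{j-1}=DG_j$ for $j\geq1$. By descending induction, $G_0$ is an odd polynomial in $1/r$. The constant term gives $D\tilde V=DG_0-r^2(D+1)G_{-1}$, and $G_{-1}=\sum_i\mathrm{Res}_{\cE_i}(\gamma_i/S)$. Since $r^2(D+1)S^{-1}=D[(S^{-1}-1)/\cE]$, we obtain
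\[
\tilde V=\mbox{const}+G_0-\sum_i\mathrm{Res}_{\cE=\cE_i}\ \gamma_i(\cE)\,\frac{S^{-1}-1}{\cE}.
\]
The residue at $0$ is a polynomial in $r^2$. Any other residue is a constant plus an odd polynomial in $(1-\cE_ir^2)^{-1/2}$. A nonzero multiple of $r^{-2}$ is not of this form, so $\zeta=1$, and \eref{Vform} follows. \qed

{\bf Proof of theorem \ref{TB}.} Work on one interval on which \eref{Vform} holds. Absorb the constant term of $V$ into $E$ and $c_2$ into $\sigma$. The $B_j$ of lemma \ref{scal} arise by quadratures from algebraic functions. So they continue analytically, and at each singular point they have Puiseux expansions with finitely many powers of a logarithm. The coefficient of the highest power of the logarithm is again a nonzero solution of \eref{four}. We may therefore assume that there are no logarithms.

We have $B_0=e_1+e_2/r\ne0$ with $e_1,e_2\in\KK$, and \eref{rec} must end with $B_{n+1}=0$. We write $f\sim t^e$ when $f$ has a nonzero leading term of degree $e$ in $t$.

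\emph{Branch points.} Suppose $\Pi_i\neq0$ for some $\cE_i\ne0$, and let $t=r-\cE_i^{-1/2}$. Then $V\sim t^s$ with $s\in\{-\frac12,-\frac32,\ldots\}$, and $B_0\sim t^{e_0}$ with $e_0\in\{0,1\}$. The potential term of $\Lambda$ sends $t^e$ to a nonzero constant times $(2e+s)(e+s-1)t^{e+s-2}$, plus higher powers.

If $s<-2$, this term dominates at every step, and $B_j\sim t^{e_0+js}$ for all $j$. If $s>-2$, it gives $B_1-\mbox{const}\sim t^{e_0+s}$. From then on the fourth derivative dominates, because the exponents are not integers, and $B_j\sim t^{e_0+s-2(j-1)}$ for all $j\geq2$. In both cases no $B_j$ vanishes, a contradiction. So $V$ is a Laurent polynomial.

\emph{Zero and infinity.} We have $B_0\sim r^{e_0}$ at each of these points, with $e_0\in\{0,-1\}$. Suppose $V\sim r^s$ at zero with $s\le-3$, or at infinity with $s\ge4$. Then \eref{mono} gives $B_j\sim r^{e_0+js}$ for all $j$, again a contradiction. Hence $V=\gamma/r+\omega^2r^2$.

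\emph{The two terms cannot both be present.} Let $\omega\neq0$. If $B_j\sim r^e$ at infinity with $e\geq0$, then $B_{j+1}\sim r^{e+2}$, and the recursion does not end. So every $B_j$ is $O(1/r)$, and we may take $B_0=1/r$. By \eref{rec} and \eref{mono}, the coefficient of $r^{-2}$ in $B_1$ is $3\gamma/4$. The constant term of $\Lambda B_1$ is then $-3\gamma\omega^2$. But $(r^2B_2')'$ has no constant term, so $\gamma=0$.

This proves the theorem on each of the intervals of lemma \ref{alg}. Since $V$ is smooth, the constants agree on adjacent intervals. \qed

\end{document}
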